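# Monitorability of Metric Interval Temporal Logic over Dense Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A specification is monitorable if every finite observation of a system can be continued to one that settles the specification. We decide this property for Metric Interval Temporal Logic (MITL), which lies between the known decidable case of deterministic timed automata and the known undecidable case of nondeterministic ones. We show that monitorability, weak monitorability, and liveness are ExpSpace-complete for MITL over dense time, and that they remain so relative to an MITL assumption on the system. We also show that the three problems are decidable whenever timed Büchi automata are given both for the property and for its complement. Without assumptions, they are then PSpace-complete.

## 1 Introduction

MITL (Alur et al. 1996) extends linear temporal logic (LTL) with timing constraints, which may be any intervals other than single points. It is a standard language for the requirements checked by real-time monitors. For example, the formula

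$$\varphi_1=\Box(\mathit{request}\to\Diamond_{[2,5]}\,\mathit{grant})$$

requires a grant between two and five time units after each request. A monitor sees only a finite part of a behaviour, and can issue a verdict only when all continuations agree. For $\varphi_1$ a verdict always remains possible, since a request may yet go unanswered. For

$$\varphi_2=\Box(\mathit{request}\to\Diamond_{[2,\infty)}\,\mathit{grant})$$

no finite observation yields a verdict. The first formula is called *monitorable* (Pnueli and Zaks 2006; Bauer et al. 2011), and the second is not.

Deciding monitorability is well understood for untimed specifications (Diekert et al. 2015; Peled and Havelund 2019). For dense time, Grosen et al. (2025) showed that it is decidable for deterministic timed Muller automata and undecidable for nondeterministic timed Büchi automata. Neither theorem applies to MITL, which cannot be determinised in general (Maler et al. 2005) but expresses only some of the nondeterministic languages. Nor do they cover the input used by practical monitors, which is a pair of automata for a property and its complement (Grosen et al. 2022). To our knowledge, both cases have remained open.

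We settle both, using windows similar to those of Wałęga et al. (2023) for stable models of DatalogMTL. Their problem asks for an interpretation that no smaller interpretation refutes. They summarise each cut of the timeline by a bounded *window*, which also records the truth of unbounded operators. Over the integers there are finitely many windows up to a shift, so the universal part of the problem can be handled by complementing Büchi automata. Over the rationals a window can hold arbitrarily many relevant points, and they use this to prove undecidability.

Monitorability has a similar shape, as it concerns finite observations and all their continuations. Two observations let windows work here despite density. First, we may extend an observation before cutting it, and so can arrange that the window at the cut contains few events. Second, when the complement of the property also has an automaton, the behaviour of all continuations is certified by finitely many runs that do exist. No timed automaton then has to be complemented.

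The paper proceeds as follows. Section 3 defines monitorability, weak monitorability, and liveness relative to an assumption on the system. Section 4 gives lower bounds. Section 5.1 reduces the three problems to reachability questions about windows. This yields decidability for complementary automata, in PSpace without assumptions and in ExpSpace with them. Section 5.2 proves our main result: for MITL, all three problems are ExpSpace-complete, with or without an MITL assumption. They are thus no harder than satisfiability of MITL.

## 2 Preliminaries

This section fixes notation and states the two known results on which our upper bounds rely.

### 2.1 Timed Words and Timed Automata

Let $\Sigma$ be a finite alphabet. An *event* is a pair $(a,t)$ of a letter and a non-negative real *timestamp*. A *timed word* is an infinite sequence of events whose timestamps are non-decreasing and unbounded. Its events with timestamps in $[N,N+1)$, for $N\in\mathbb N$, form a *slice*.

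A *prefix of length* $N\in\mathbb N$ is a finite, possibly empty, sequence of events with non-decreasing timestamps in $[0,N)$. The length is part of the prefix. If $u$ has length $N$ and $w$ is a prefix or a timed word, then $uw$ is $u$ followed by $w$ shifted by $N$; lengths of prefixes add up. We write $w|_N$ for the prefix of length $N$ formed by the events of $w$ before time $N$.

A *timed Büchi automaton*, or simply an *automaton*, has finitely many states and clocks, initial and accepting states, and transitions $(q,a,g,Y,q')$. The guard $g$ is a Boolean combination of comparisons of clocks with natural numbers, and $Y$ is the set of clocks to be reset. Clocks start at $0$ and advance with time. A run takes one transition per event, and is accepting if it visits accepting states infinitely often.

Let $c\ge1$ be an integer bounding the constants in guards. Guards do not distinguish clock values above $c$, so we write all of them as $\infty$. A *configuration* consists of a state and a value in $[0,c]\cup\{\infty\}$ for each clock. We let $L(\gamma)$ be the set of timed words accepted from configuration $\gamma$. For a prefix $u$ of length $N$, we let $P(u)$ be the set of configurations that the automaton can occupy at time $N$ after reading $u$. Thus $uw$ is accepted if and only if $w\in L(\gamma)$ for some $\gamma\in P(u)$.

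Some of our automata are too large to be stored. An automaton has *width* $s$ if it has at most $s$ clocks, its states, letters, and constants have codes of at most $s$ bits, and its initial states, accepting states, and transitions can be listed in space $s$. The region construction gives the following.

**Proposition 2.1** (Alur and Dill 1994). *For automata of width $s$, the following hold.*

1. *Region equivalence has $2^{\mathrm{poly}(s)}$ classes. Equivalent configurations have the same state, agree on emptiness of $L(\gamma)$, and can match each other's transitions and delays, up to the lengths of the delays.*
2. *Given configurations $\gamma_1,\dots,\gamma_m$ of $m$ such automata, with rational clock values of at most $s$ bits, emptiness of $L(\gamma_1)\cap\dots\cap L(\gamma_m)$ is decidable in space $\mathrm{poly}(m,s)$.*
3. *Reachability of a state is decidable in space $\mathrm{poly}(s)$, even with silent transitions. It is PSpace-hard for explicitly given automata.*

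### 2.2 Syntax and Semantics of MITL

Formulas are given by the grammar

$$\varphi::=a\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf X_I\varphi\mid\varphi\,\mathsf U_I\,\varphi,$$

where $a\in\Sigma$ and $I$ is an interval with two distinct endpoints in $\mathbb N\cup\{\infty\}$, written in binary. We use the pointwise semantics. At position $k$ of a timed word $(a_0,t_0)(a_1,t_1)\cdots$, the Boolean connectives are read as usual, and

- $a$ holds if $a_k=a$;
- $\mathsf X_I\beta$ holds if $t_{k+1}-t_k\in I$ and $\beta$ holds at $k+1$;
- $\alpha\,\mathsf U_I\,\beta$ holds if there is a *witness* $\ell\ge k$ such that $t_\ell-t_k\in I$, $\beta$ holds at $\ell$, and $\alpha$ holds at $k,\dots,\ell-1$.

A timed word satisfies a formula if the formula holds at position $0$. We omit the interval $[0,\infty)$, and write $\Diamond_I\beta$ for $\top\,\mathsf U_I\,\beta$ and $\Box_I\beta$ for $\neg\Diamond_I\neg\beta$. Truth at a position depends only on the events from that position on, and is unchanged by shifting them in time.

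**Proposition 2.2** (Alur et al. 1996; for the pointwise semantics see Brihaye et al. 2014, 2017, and Ouaknine and Worrell 2008). *An MITL formula of size $n$ translates effectively into an equivalent automaton of width $2^{\mathrm{poly}(n)}$. Satisfiability of MITL is ExpSpace-complete.*

## 3 Monitorability Under Assumptions

We now define the problems of interest. Fix two sets of timed words: a *property* $L$ and an *assumption* $E$, which describes the behaviours that the system can exhibit. The *outcome* $\mathrm{out}(w)$ of a timed word is $+$ if $w\in E\cap L$, it is $-$ if $w\in E\setminus L$, and it is $0$ if $w\notin E$.

**Definition 3.1.** An *observation* $o$ consists of a finite sequence of events with non-decreasing timestamps and a current time $t$ that none of the timestamps exceeds. The set $[o]$ contains the timed words that begin with this sequence and have no further events before $t$. An observation $o'$ *extends* $o$ if $[o']\subseteq[o]$. We let

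$$V(o)=\{\mathrm{out}(w)\mid w\in[o]\}\setminus\{0\},$$

and call $o$ *feasible* if $V(o)\neq\emptyset$, *conclusive* if $|V(o)|=1$, and *bad* if $V(o)=\{-\}$.

**Definition 3.2.** The property $L$ is

- *live* in $E$ if no observation is bad;
- *weakly monitorable* in $E$ if some observation is conclusive;
- *monitorable* in $E$ if every feasible observation has a conclusive extension.

When $E$ contains all timed words, we say that there is *no assumption*. The notions are then liveness (Alpern and Schneider 1985) and the weak and strong monitorability studied by Grosen et al. (2025). The relative versions follow Henzinger (1992) and Henzinger and Saraç (2020).

**Example 3.3.** Let $\Sigma=\{\mathit{request},\mathit{grant},\mathit{idle}\}$. With no assumption, $\varphi_1$ is monitorable and not live, whereas $\varphi_2$ is live and not even weakly monitorable. Now assume

$$\Box\big(\mathit{request}\to(\Diamond_{[0,5]}\,\mathit{grant}\vee\Box\neg\mathit{grant})\big).$$

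Any feasible observation can be continued by a request and six time units without a grant. The result is feasible and no grant can follow it, so it is bad for $\varphi_2$. Hence $\varphi_2$ is monitorable under this assumption.

A prefix $u$ of length $N$ is an observation with current time $N$, and $[u]$ consists of the words $uw$. We will repeatedly use that $V(o')\subseteq V(o)$ when $o'$ extends $o$. In particular, a feasible extension of a conclusive observation is conclusive, with the same value of $V$. This allows us to consider prefixes only.

**Proposition 3.4.** *The property $L$ is live in $E$ if and only if no prefix is bad. It is weakly monitorable in $E$ if and only if some prefix is conclusive. It is monitorable in $E$ if and only if, for every feasible prefix $u$, some prefix $uv$ is conclusive.*

*Proof.* Let $o$ be feasible, with current time $t$, and let $w\in[o]\cap E$. For every integer $N>t$, the prefix $w|_N$ is a feasible extension of $o$. So feasible observations have arbitrarily long feasible prefixes among their extensions, and the same holds for conclusive and for bad observations. This gives the first two statements. For the third, apply the same fact both to the feasible observation and to its conclusive extension, noting that a prefix which extends $u$ and is at least as long has the form $uv$. ∎

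We study the *three problems* of deciding the conditions of Definition 3.2, for two kinds of input. In the first, $L$ and $E$ are given by MITL formulas. In the second, they are given by *complementary automata*: each set comes with an automaton for it and one for its complement. As in monitor construction, complementarity is promised and need not be checked.

## 4 Lower Bounds

Our lower bounds hold with no assumption. Each reduction produces a property that is either empty or such that $V(o)=\{+,-\}$ for all $o$. In the first case the property is monitorable, weakly monitorable, and not live. In the second case all three answers are reversed.

**Theorem 4.1.** *The three problems are ExpSpace-hard for MITL formulas and PSpace-hard for complementary automata.*

*Proof.* Given an MITL formula $\psi$ over $\Sigma$, add a new letter $\#$ and let $\varphi=\Diamond(\psi\wedge\Box\neg\#)$. If $\psi$ is unsatisfiable over $\Sigma$, then $\varphi$ is unsatisfiable. If $w$ is a model of $\psi$ over $\Sigma$, then for every prefix $u$ the word $uw$ satisfies $\varphi$, while $u$ followed by infinitely many events $\#$ does not. Proposition 2.2 now gives the first claim.

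For the second claim, take an automaton with one initial state and a target state. Give each transition its own letter and add a sink, so that the automaton is deterministic and complete. Add a letter $\#$ that resets all clocks and leads from every state to the initial one. Let $L$ contain the words on which $\#$ is read from the target state infinitely often.

The set $L$ has a deterministic automaton of polynomial size. Its complement has a nondeterministic one, which guesses a point after which $\#$ is never read from the target. If the target is unreachable, then $L$ is empty. Otherwise, every prefix can be continued into $L$, by repeating $\#$ and a path to the target, and out of $L$, by avoiding $\#$. The claim follows from Proposition 2.1(3). ∎

If single-point intervals are allowed, satisfiability over infinite timed words is undecidable (Ouaknine and Worrell 2006). The first reduction then makes all three problems undecidable, so the restriction on intervals in MITL is essential for what follows.

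## 5 Decidability over Dense Time

We turn to upper bounds. The obstacle is that the set $P(u)$ can be arbitrarily large, and that one cannot in general verify that a configuration is absent from it for some unknown $u$. In Section 5.1 we bound $P(u)$ by choosing the last window of $u$, and then show that verifying the presence of configurations is enough. Applied directly to the automata of Proposition 2.2, this would take doubly exponential space. In Section 5.2 we save an exponential by two arguments specific to MITL.

### 5.1 General Properties

From either kind of input we obtain automata for $E\cap L$, for $E\setminus L$, and for the complement of $E$. Let $\mathcal A$ be their disjoint union, and let $c\geq 1$ bound its constants. Each configuration of $\mathcal A$ has a *colour* $+$, $-$, or $0$, according to the component containing its state. Since the three languages partition the timed words, the following holds for every prefix $u$ and timed word $w$:

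$$\text{some }\gamma\in P(u)\text{ has }w\in L(\gamma),\text{ and every such }\gamma\text{ has colour }\mathrm{out}(uw).\tag{1}$$

The *residual* of $u$ is the function $w\mapsto\mathrm{out}(uw)$. We fix an integer $K>c$, to be chosen later.

**Definition 5.1.** A *window* is a prefix of length $K$. A prefix *ends in* a window $W$ if it has the form $u_0W$. The set $\Gamma_W$ consists of the configurations in which every clock has value $\infty$ or $K-t$, for some timestamp $t$ of $W$.

A number $b\in\mathbb N$ is a *sparsity bound* if, for every feasible prefix $u$, there is a window $W$ with at most $b$ events such that $uW$ is feasible. Given such a $b$, a window with at most $b$ events is *coarse* if its timestamps are multiples of $1/(b+1)$, and *fine* if they are multiples of $1/(b+1)^2$.

If $u$ ends in $W$, then $P(u)\subseteq\Gamma_W$, because a clock that is not reset within $W$ has value at least $K>c$. There are finitely many fine windows, and every coarse window is fine.

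To move windows onto these grids, we use *distortions*. These are increasing bijections $h$ of the non-negative reals with $h(t+1)=h(t)+1$. A distortion fixes the integers and acts on prefixes and timed words through their timestamps, with $h(uw)=h(u)h(w)$. Its inverse is also a distortion.

**Lemma 5.2.** *Let $h$ be a distortion and $u$ a prefix. Then $V(h(u))=V(u)$. If $u$ ends in $W$ and $h$ fixes the timestamps of $W$, then $h(u)$ ends in $W$ and $P(h(u))=P(u)$.*

*Proof.* For $k\in\mathbb N$ we have $h(r+k)=h(r)+k$, so $t-r$ and $h(t)-h(r)$ compare with $k$ in the same way. Hence a word and its image admit the same sequences of transitions, and have the same outcome. As $h$ permutes the timed words, $V(h(u))=V(u)$.

Let $u$ have length $N$ and end in $W$. A clock last reset at time $r$ finishes with value $N-r$, and with value $N-h(r)$ in the distorted run. Either both values exceed $c$, or $r$ is the time of an event in the last window, and then $h(r)=r$. ∎

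We next explain how a subset of $P(u)$ can determine the whole residual of $u$.

**Definition 5.3.** A *test family* for a window $W$ is a finite family $\mathcal R$ of sets of timed words with the following property: for all prefixes $u$ and $u'$ ending in $W$, each timed word lies in a member of $\mathcal R$ on which the residuals of both $u$ and $u'$ are constant.

A *certificate* for $W$ and $\mathcal R$ is a set $C\subseteq\Gamma_W$ with $|C|\le|\mathcal R|$ such that every non-empty $R\in\mathcal R$ intersects $L(\gamma)$ for some $\gamma\in C$. We let $V(C)$ be the set of non-zero colours of those $\gamma\in C$ with $L(\gamma)\ne\emptyset$.

**Lemma 5.4.** *Let $u$ and $u'$ end in $W$, and let $\mathcal R$ be a test family for $W$.*

1. *The set $P(u)$ includes a certificate.*
2. *If $C\subseteq P(u)\cap P(u')$ is a certificate, then $u$ and $u'$ have the same residual.*
3. *If $C\subseteq P(u)$ is a certificate, then $V(u)=V(C)$.*

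*Proof.* For Statement 1, pick a word from each non-empty $R\in\mathcal R$, and use (1) to pick a configuration in $P(u)$ that accepts it.

For Statement 2, let $w$ be a timed word, and let $R\in\mathcal R$ contain $w$ and have both residuals constant on it. There are $\gamma\in C$ and $w'\in R\cap L(\gamma)$. By (1), both $\mathrm{out}(uw')$ and $\mathrm{out}(u'w')$ are the colour of $\gamma$. Hence so are $\mathrm{out}(uw)$ and $\mathrm{out}(u'w)$.

Taking $u'=u$, the same argument shows that each value $\mathrm{out}(uw)$ is the colour of some $\gamma\in C$ with $L(\gamma)\neq\emptyset$. Conversely, each such colour is an outcome by (1). This proves Statement 3. ∎

Suppose now that a sparsity bound $b$ is given, together with a test family for each fine window. A *summary* is a pair $(W,C)$ of a fine window and a certificate for it, and is *coarse* if $W$ is. A prefix $u$ *has* this summary if $u$ ends in $W$ and $C\subseteq P(u)$. A summary is *realised* if some prefix has it. It *leads to* a summary $(W',C')$ if there are prefixes $u$ and $v$ such that $u$ has $(W,C)$ and $uvW'$ has $(W',C')$. These notions reduce the three problems to questions about a finite set.

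**Theorem 5.5.** *The following statements hold.*

1. *$L$ is not live in $E$ if and only if some realised summary $(W,C)$ has $V(C)=\{-\}$.*
2. *$L$ is weakly monitorable in $E$ if and only if some realised summary $(W,C)$ has $|V(C)|=1$.*
3. *$L$ is not monitorable in $E$ if and only if some realised coarse summary $(W,C)$ with $V(C)\ne\emptyset$ leads to no summary $(W',C')$ with $|V(C')|=1$.*

*Proof.* We use Proposition 3.4 throughout, and begin with a construction. Let $u_1$ be a feasible prefix. Choose a window $W_1$ with at most $b$ events such that $u_1W_1$ is feasible. Its timestamps have at most $b$ non-zero fractional parts, so a piecewise linear distortion $h$ makes $W=h(W_1)$ coarse. By Lemmas 5.2 and 5.4, the prefix $u=h(u_1W_1)$ has a coarse summary $(W,C)$ with

$$\emptyset\neq V(C)=V(u)\subseteq V(u_1).$$

If $u_1$ is conclusive, then $V(C)=V(u_1)$. This gives the forward implications in Statements 1 and 2. The reverse implications follow from Lemma 5.4(3).

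For the forward implication in Statement 3, apply the construction to a feasible $u_1$ with no conclusive extension. Then $u$ has no conclusive extension either, as its image under $h^{-1}$ would be one for $u_1$. Suppose that $(W,C)$ leads to $(W',C')$ with $|V(C')|=1$, as witnessed by prefixes $u'$ and $v$. Then $u'vW'$ is conclusive. By Lemma 5.4(2), $u$ and $u'$ have the same residual, so $uvW'$ is conclusive too. This is a contradiction.

For the reverse implication, assume that $L$ is monitorable in $E$, and let $u$ have a coarse summary $(W,C)$ with $V(C)\neq\emptyset$. Then $u$ is feasible, so some $uv$ is conclusive. Choose $W_2$ with at most $b$ events such that $uvW_2$ is feasible, and hence conclusive.

Strictly between consecutive multiples of $1/(b+1)$ there are $b$ multiples of $1/(b+1)^2$. So there is a distortion $h$ that fixes all multiples of $1/(b+1)$ and makes $W'=h(W_2)$ fine. By Lemma 5.2, $h(u)$ still has the summary $(W,C)$, and $h(u)h(v)W'$ is conclusive. By Lemma 5.4, the latter prefix has a summary $(W',C')$ with $|V(C')|=1$. Thus $(W,C)$ leads to such a summary. ∎

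Being realised and leading to a summary only require certain runs to exist, so they can be checked in a product automaton.

**Lemma 5.6.** *Suppose that $\mathcal A$ has width $s$, that $K\le2^s$, and that a sparsity bound $b\le s$ is given. Suppose also that each fine window $W$ has a test family with at most $s$ members such that, in space $s$, one can list codes for its members $R$ and decide whether $R\neq\emptyset$ and whether $R\cap L(\gamma)\neq\emptyset$, for $\gamma\in\Gamma_W$. Then the three problems are decidable in space $\mathrm{poly}(s)$.*

*Proof.* A summary takes $\mathrm{poly}(s)$ bits. By the hypotheses and Proposition 2.1(2), we can list all summaries and compute $V(C)$ in space $\mathrm{poly}(s)$. By Theorem 5.5, it remains to decide whether $(W,C)$ is realised and whether it leads to $(W',C')$.

For the second question, we run one copy of $\mathcal A$ for each element of $C$ and one for each element of $C'$. All copies read the same events, under a controller with two further clocks $y$ and $z$. The controller silently resets $z$ whenever $z=1$, and allows events only when $z<1$. It works in four phases, and changes phase only at time $0$ or while resetting $z$.

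1. It allows arbitrary events for a whole number of time units, possibly zero.
2. It resets $y$ and, until $y=K$, allows exactly the events of $W$, at the prescribed values of $y$. It then checks that each copy for $C$ is in its assigned configuration, and discards these copies.
3. It again allows arbitrary events for a whole number of time units, possibly zero.
4. It enforces $W'$ as in Phase 2, checks the copies for $C'$, and enters a target state.

A configuration is checked by inspecting the state and using guards $x=r$ or $x>c$ on its clocks. The target is reachable if and only if $(W,C)$ leads to $(W',C')$. After all constants are multiplied by $(b+1)^2$, the product has width $\mathrm{poly}(s)$, so Proposition 2.1(3) applies. For the first question, we omit the copies for $C'$ and stop after Phase 2. ∎

We can now treat complementary automata.

**Theorem 5.7.** *For complementary automata, the three problems are in ExpSpace. With no assumption, they are PSpace-complete.*

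*Proof.* Here $\mathcal A$ has polynomial size. Let $K=c+1$. For a window $W$, consider the sets $L(\gamma)\cap L(\delta)$ with $\gamma,\delta\in\Gamma_W$. Given $u$ and $u'$ ending in $W$ and a timed word $w$, choose $\gamma\in P(u)$ and $\delta\in P(u')$ accepting $w$. By (1), both residuals are constant on $L(\gamma)\cap L(\delta)$. So these sets form a test family, and Proposition 2.1(2) provides the required emptiness tests.

With no assumption, every prefix is feasible, so $0$ is a sparsity bound. The only fine window is then the empty one, and $\Gamma_W$ has one configuration per state. Lemma 5.6 applies with polynomial $s$, and Theorem 4.1 gives hardness.

In general, add a clock $z$ to $\mathcal A$, add the guard $z<1$ to every transition, and let $\rho$ be the resulting number of regions. Let $u$ be feasible, and choose $\gamma\in P(u)$ of non-zero colour and $w\in L(\gamma)$. On the first slice of $w$, an accepting run goes from $\gamma$ with $z=0$ to some $\gamma'$ with $z=1$ and $L(\gamma')\ne\emptyset$.

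A shortest path between the two corresponding regions has fewer than $\rho$ steps. By Proposition 2.1(1), some run from $\gamma$ follows this path, reading fewer than $\rho$ events in one time unit. It ends in a configuration that has the same colour and a non-empty language. So $u$ has a feasible extension by one slice with fewer than $\rho$ events.

Repeating this $K$ times shows that $b=K\rho$ is a sparsity bound. Both $b$ and $|\Gamma_W|$ are at most exponential, so Lemma 5.6 applies with exponential $s$. ∎

### 5.2 MITL Properties

Let $L$ and $E$ be given by MITL formulas $\varphi$ and $\xi$, and let $n$ be the size of the input. We take $\mathcal A$ to be the union of the automata for $\xi\wedge\varphi$, $\xi\wedge\neg\varphi$, and $\neg\xi$, which has exponential width. Let $c$ bound both its constants and all finite endpoints in the formulas; it can be taken to be exponential in $n$. Let $H=\max(n,2)$, which bounds the nesting depth of temporal operators, and set $K=Hc$.

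To apply Lemma 5.6 we need a sparsity bound and test families of singly exponential size. The first comes from a pumping argument inside a slice. Put $\Lambda=2^{3n+1}$ and $B=(4n+2)(\Lambda+1)^2$.

**Lemma 5.8.** *If a timed word satisfies $\xi$ and one of its slices has more than $B$ events, then one or more events of that slice can be deleted so that the result still satisfies $\xi$.*

*Proof.* Let $S$ be the set of positions of the slice. For a subformula $\theta=\alpha\,\mathsf U_I\,\beta$ of $\xi$, call a position a *$\theta$-candidate* if $\beta$ holds there and $\alpha$ holds at all earlier positions of the same slice.

We *mark* the first and last positions of $S$. For each $\theta$, we also mark the first and last $\theta$-candidates in $S$, and the first and last positions of $S$ where $\alpha$ fails, whenever these exist. At most $4n+2$ positions are marked.

The *label* of $k\in S$ consists of the truth values of all subformulas of $\xi$ at $k$, a bit $e(k)$ stating that $t_k<t_{k+1}$, and two bits for each $\theta$. The bit $p_\theta(k)$ states that there is $\ell\ge k$ in $S$ such that $\beta$ holds at $\ell$ and $\alpha$ holds at $k,\dots,\ell-1$. The bit $p'_\theta(k)$ states that there is such an $\ell$ with $t_\ell>t_k$. There are at most $\Lambda$ labels. When $k$ and $k+1$ are both in $S$, we have

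$$p_\theta(k)=\beta(k)\vee\big(\alpha(k)\wedge p_\theta(k+1)\big),\qquad
p'_\theta(k)=\alpha(k)\wedge\begin{cases}p_\theta(k+1)&\text{if }e(k)=1,\\ p'_\theta(k+1)&\text{otherwise.}\end{cases}\tag{2}$$

Call positions $i<j$ of $S$ a *repeat* if they have the same label, none of $i,\dots,j$ is marked, and either $t_i=t_j$ or $e(i)=1$. Consider a stretch of consecutive unmarked positions that contains no repeat. At most $\Lambda$ of its positions have $e=1$, so it has at most $\Lambda+1$ distinct timestamps. Each timestamp is carried by at most $\Lambda$ of its positions. As there are at most $4n+1$ maximal stretches, a slice with no repeat has at most $B$ events.

So there is a repeat $i<j$, and we delete positions $i+1,\dots,j$. The new successor of $i$ is $j+1$, which is in $S$ because $j$ is unmarked. The delays $t_{j+1}-t_i$ and $t_{j+1}-t_j$ are both below $1$. They are either both zero or both positive, since $t_i=t_j$ or $e(j)=e(i)=1$.

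We show by induction that every subformula keeps its truth value at every remaining position. This suffices, because position $0$ remains. Letters and Boolean connectives are immediate. For $\mathsf X_I\beta$, only position $i$ has a new successor. By the remark on delays, the new value at $i$ is the old value at $j$, which equals the old value at $i$.

Let $\theta=\alpha\,\mathsf U_I\,\beta$, and let $k$ be a remaining position. We consider two kinds of witnesses.

*Witnesses in the slice of $k$.* Only the case $k\in S$ needs attention. The set $I\cap[0,1)$ is $\emptyset$, $[0,1)$, or $(0,1)$. Accordingly, such a witness never exists, or exists exactly when $p_\theta(k)$ holds, or exists exactly when $p'_\theta(k)$ holds. These bits do not change at positions after $j$. At $i$, the equations (2) now read the same data as they formerly read at $j$, so they return the old bits of $j$, which are those of $i$. By (2), the bits do not change before $i$ either.

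*Witnesses in a later slice $S'$.* Such a witness exists if and only if three conditions hold:

- $\alpha$ holds from $k$ to the end of its slice;
- $\alpha$ holds throughout the slices in between;
- some $\theta$-candidate in $S'$ has its timestamp in $t_k+I$.

The first two conditions are unaffected, because the last failure of $\alpha$ in $S$ remains. The third needs attention only when $S'=S$. Since the first failure of $\alpha$ in $S$ remains, the new candidates are exactly the remaining old ones. The interval $t_k+I$ has length at least $1$, while the timestamps in $S$ span less than $1$. So it contains the timestamp of some candidate if and only if it contains that of the first or the last candidate, and both of these remain. ∎

For the test families, we show that the future affects the past only through one window and polynomially many bits. Let $\mathrm{cl}$ consist of the subformulas of $\varphi$ and $\xi$, together with $\alpha\,\mathsf U\,\beta$ for each subformula $\alpha\,\mathsf U_I\,\beta$.

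**Definition 5.9.** The *signature* of a timed word $w$ is the set of pairs $(\psi,d)\in\mathrm{cl}\times\{0,\dots,H\}$ such that $\psi$ holds at the first position of $w$ with timestamp at least $dc$.

**Lemma 5.10.** *If $w|_K=w'|_K$ and $w$ and $w'$ have the same signature, then $\mathrm{out}(uw)=\mathrm{out}(uw')$ for every prefix $u$.*

*Proof.* Let $u$ have length $N$. The words $uw$ and $uw'$ have the same events before time $N+Hc$. We prove by induction that a subformula $\psi$ of temporal depth $r$ has the same value in both words at all positions with timestamp below $N+(H-r)c$. Letters and Boolean connectives are immediate.

Let $\psi$ be $\mathsf X_I\beta$ or $\alpha\,\mathsf U_I\,\beta$, and put $d=H-r+1$, so that $1\le d\le H$. Let $m$ be the first position with timestamp at least $N+dc$; this index is the same in both words. By the induction hypothesis, the operands of $\psi$ agree at all positions before $m$. Since the signatures are equal, all formulas of $\mathrm{cl}$ agree at $m$.

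Take a position $k$ with $t_k<N+(H-r)c$. In both words, every position from $m$ on is more than $c$ time units after $k$. Such a delay belongs to $I$ exactly when $I$ is unbounded.

- Let $\psi=\mathsf X_I\beta$. If $k+1<m$, the value at $k$ depends only on data on which the words agree. If $k+1=m$, then $\psi$ holds at $k$ if and only if $I$ is unbounded and $\beta$ holds at $m$.
- Let $\psi=\alpha\,\mathsf U_I\,\beta$. The witnesses before $m$ are the same in both words. A witness from $m$ on exists if and only if $I$ is unbounded, $\alpha$ holds at $k,\dots,m-1$, and $\alpha\,\mathsf U\,\beta$ holds at $m$.

This completes the induction. If $u$ has an event, then position $0$ has a timestamp below $N$, so $\varphi$ and $\xi$ agree there. Otherwise, their values at position $0$ are recorded by the signature with $d=0$. ∎

The two lemmas give our main result.

**Theorem 5.11.** *Monitorability, weak monitorability, and liveness of MITL formulas are ExpSpace-complete, both with no assumption and relative to an MITL assumption.*

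*Proof.* Hardness is Theorem 4.1. For membership, we verify the hypotheses of Lemma 5.6 with $s=2^{\mathrm{poly}(n)}$.

Let $u$ be feasible. Among the timed words $w$ such that $uw$ satisfies $\xi$, choose one for which $w|_K$ has the fewest events. By Lemma 5.8, each slice of $w|_K$ has at most $B$ events. Since $u(w|_K)$ is feasible, $b=KB$ is a sparsity bound, and it is exponential in $n$.

For a fine window $W$ and a set $\sigma\subseteq\mathrm{cl}\times\{0,\dots,H\}$, let

$$R_\sigma=\{w\mid Ww\text{ has signature }\sigma\}.$$

These $2^{\mathrm{poly}(n)}$ sets cover all timed words. By Lemma 5.10, the residual of every prefix ending in $W$ is constant on each of them. So they form a test family.

It remains to give the emptiness tests. For each pair $(\psi,d)$, take the automaton for $\psi$ if $(\psi,d)\in\sigma$, and the automaton for $\neg\psi$ otherwise. Add a clock $y$ that is never reset, and make the automaton ignore events while $y<dc$ and behave as before once $y\ge dc$. A timed word has signature $\sigma$ if and only if all of these polynomially many automata accept it.

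To decide whether $R_\sigma\cap L(\gamma)\ne\emptyset$, we guess a run of each of them over $W$. We then apply Proposition 2.1(2) to the resulting configurations together with $\gamma$. Omitting $\gamma$ decides whether $R_\sigma\neq\emptyset$. All automata have exponential width, and $W$ has exponentially many events, so both tests take nondeterministic exponential space. By Savitch's theorem, they take deterministic exponential space. ∎

## 6 Related Work

Monitorability was introduced by Pnueli and Zaks (2006) and developed by Bauer et al. (2011). Diekert et al. (2015) study its complexity for Büchi automata. For LTL, liveness and monitorability are ExpSpace-complete (Kupferman and Vardi 2018; Peled and Havelund 2019). Theorem 5.11 therefore shows that dense time, metric intervals, and assumptions together do not increase the complexity. Over discrete time, Basin et al. (2014) decide safety and liveness for the timed logic TPTL.

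The closest work is that of Grosen et al. (2025). A deterministic timed Muller automaton yields timed Büchi automata for its language and for the complement (Alur and Dill 1994), so Theorem 5.7 extends their decidability result for weak and strong monitorability. It also shows that their undecidability result for a single nondeterministic automaton depends on the complement not being supplied. Amara et al. (2026) study monitorability of linear-time timed logics in a setting that includes MTL and TPTL, which allow single-point constraints. Cimatti et al. (2024) construct real-time monitors under assumptions, a different task from deciding whether a verdict can be reached.

Our use of windows resembles that of Wałęga et al. (2023). Signatures play the part of the unbounded metric atoms recorded in their windows, and Lemma 5.10 corresponds to their argument for gluing overlapping windows. Where they identify windows up to a shift, we also identify them up to a distortion, using the invariance that underlies the regions of Alur and Dill (1994). Where they complement automata, we use sparsity bounds and certificates.

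Three further ideas have precedents. Klin et al. (2021) use nondeterministic automata for a language and its complement to obtain a deterministic description of data languages, and Lemma 5.4 is in the same spirit. The fact that intervals of positive length need few witnesses per time unit, used in Lemma 5.8, goes back to Alur et al. (1996). Lemma 5.10 is a semantic relative of the separation of bounded from unbounded operators by Hunter et al. (2013).

## 7 Conclusion and Future Work

We have shown that monitorability, weak monitorability, and liveness are ExpSpace-complete for MITL over dense time, also under MITL assumptions. For properties given by complementary timed Büchi automata, the same problems are PSpace-complete with no assumption, and in ExpSpace when the assumption is given in the same way.

In the last case we have not proved a matching lower bound. Our results also concern only the pointwise semantics and future operators. Extending them to signals and to past operators would require new versions of Lemmas 5.8 and 5.10. Finally, it would be useful to compute summaries symbolically, so that an existing MITL monitor could stop as soon as no verdict remains possible.
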